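# Global Solutions and the Threshold of Regular Collapse in Cubic Horndeski Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spherical collapse of a thin scalar shell, of mass $M$ and width $\delta$, in the Horndeski theories with $G_2=g_2X^2$ and $G_3=g_3X$. As $\delta/M\to0$, the dynamics inside the shell decouples from gravity and defines a breakdown radius $r_*$. We prove that if $r_*<2M$, a black hole forms with a complete exterior on which the equations are hyperbolic for all time. Weak coupling is not assumed. If $r_*>2M$, uniform regularity is lost before the shell is inside its Schwarzschild radius. The collapse is weakly coupled precisely when $|g_2|\ll M^2$ and $|g_3|\ll M^{3/2}\delta^{1/2}$. We also bound $r_*$ explicitly from below, and construct smooth data that form a shock, or lose hyperbolicity in the angular directions, outside $r=2M$.

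## 1 Introduction and Summary

Testing general relativity (GR) with gravitational waves requires non-linear predictions from alternative theories. Horndeski theories are natural candidates, since they are locally well-posed at weak coupling [2,3]. A local theorem, however, does not say whether a solution survives gravitational collapse. The scalar field may form a shock, or its equation may change character before a horizon appears.

Figueras and França [1] investigated this question numerically for
$$\mathcal S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[\mathcal R+K(X)+g_3X\Box\phi\big],\qquad K=X+g_2X^2,\quad X=-\tfrac12(\nabla\phi)^2 .$$
For an ingoing shell of fixed radius and width, they mapped the amplitudes and couplings for which the evolution remains hyperbolic outside black holes. Their weak field condition did not track the boundary of this region, and they asked for a sharp condition, with an analytic explanation, for some class of data. Here we give one for thin shells and prove that the corresponding solutions are global.

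### 1.1 Summary of the main results

Our data describe a shell with a flat interior, initial radius $r_0$, width $\delta$ and an arbitrary smooth profile $f$ (Section 2.3). We use units in which its mass would be $1$ in GR as $\delta\to0$. We write $g_3=\gamma\sqrt\delta$ and hold $f,r_0,g_2,\gamma$ fixed in this limit. The limiting total mass is $M$.

Earlier work on collapse in these theories is mostly numerical [1,4–7]. Caustics of plane waves were found analytically in [8]. In flat space, the Monge–Ampère form of the spherical cubic Galileon equation was used in [9], and [10] recently mapped its breakdown numerically. The closest analytic results are those of Suryaatmadja [11] on marginal spheres and loss of hyperbolicity, which concern Gauss–Bonnet theories on finite domains. Global existence for quasilinear waves on fixed black hole backgrounds is proved in [12]. We know of no earlier proof of black hole formation with a complete exterior in the theories of [1].

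We borrow the short-pulse ansatz from Christodoulou [13], and the combination of mass monotonicity with the red-shift from Dafermos and Rodnianski [14]. The characteristic method for Monge–Ampère equations is classical [15], as is the shock mechanism [16].

We call a solution *admissible* if the effective scalar metric $h^{\mu\nu}$ is Lorentzian and on the branch containing GR (Section 2.2). The radius $r_*$ is the infimum of the radii that the shell can reach admissibly in the gravity-free problem (3.2).

**Theorem 1 (threshold).** *Let the limiting data be admissible and untrapped.*

*(a) If $r_*<2M$, then for all small $\delta$ there is a smooth admissible solution with trapped spheres and a complete future null infinity. It contains the event horizon, the sound horizon and their entire exteriors.*

*(b) If $2M<\rho<r_*$, and $\mathcal C$ is any compact set of admissible rescaled states, then for all small $\delta$ the solution leaves $\mathcal C$ before the shell reaches radius $\rho$.*

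To measure the coupling invariantly, let $\Theta$ be the largest distance from $1$ of an eigenvalue of $h^\mu{}_\nu$. Set
$$\lambda=|g_2|+|\gamma|,\qquad R=\max\big(|g_2|^{1/3},|\gamma|^{1/2}\big).$$

**Theorem 2 (weak coupling).** *There are $c,C>0$, depending only on $f$, with the following property. If $r_0\ge C\max(1,R)$, then the limiting data are admissible and untrapped, $|M-1|\le\frac1{10}$, and $r_*\le CR$. For small $\delta$:*

*(a) if $\lambda\le c$, Theorem 1(a) applies and $\Theta\le C\lambda$ throughout the solution;*

*(b) for every $\lambda$, one has $\Theta\ge c\min(\lambda,1)$ on some sphere with $r>2M$.*

With units restored, the necessary and sufficient condition for weak coupling is therefore
$$\frac{|g_2|}{M^2}+\frac{|g_3|}{M^{3/2}\delta^{1/2}}\ll1 .\tag{1.1}$$
Near the horizon $\nabla\nabla\phi\sim M^{-1/2}\delta^{-3/2}$ in the frame used below. There the weak field condition of [1] requires $|g_2|,|g_3|\ll M^{1/2}\delta^{3/2}$. Condition (1.1) enlarges these ranges by the unbounded factors $(M/\delta)^{3/2}$ and $M/\delta$.

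**Theorem 3 (breakdown).** *Let $F(v)=\int_0^vf$.*

*(i) Let $g_3=0$ and $g_2<0$. Suppose that $f$ has one sign on $[0,v_1]$, that $f(v_1)=0$, and that this part of the shell has mass $m_1$. Then $r_*^3\ge12|g_2|m_1$. In particular, a profile of one sign has $r_*>2M$ whenever $|g_2|>\frac23M^2$.*

*(ii) If $g_2=0$, then $r_*^2\ge3\max(-\gamma f)$.*

*(iii) There are profiles with $f(v_1)=0$ and $F(v_1),f'(v_1)>0$ such that the following holds for $g_3=0$ and any $g_2\ne0$. Put $\rho^6=\frac12g_2^2F^3f'|_{v_1}$. For $r_0\ge2\rho$ and small $\delta$, the data are admissible and $\nabla\nabla\phi$ blows up at a radius larger than $\rho$.*

*(iv) There are profiles with $f(v_1)=0$ and $F(v_1)>0>f'(v_1)$ such that the following holds for $g_2=0$ and any $\gamma\ne0$. Put $\rho^4=\frac12\gamma^2F|f'|\,|_{v_1}$. For $r_0\ge2\rho$ and small $\delta$, the data are admissible and the angular eigenvalue of $h^\mu{}_\nu$ becomes negative at a radius larger than $\rho$, while the solution is still smooth.*

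In (iii) and (iv), $\rho$ exceeds $2M$ for large enough couplings.

Section 2 puts the equations in characteristic form, Section 3 proves the theorems, and Section 4 discusses their scope. Two calculations are deferred to the appendices. The signature is mostly plus, $G=c=1$, and $i,j,l$ label the two directions orthogonal to the spheres.

## 2 Cubic Horndeski Theories

### 2.1 Equations of motion

Write $\phi_\mu=\nabla_\mu\phi$ and $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, and define
$$a=K'-g_3^2X^2,\qquad b=2g_2+2g_3^2X .$$
After the Ricci tensor is eliminated from the scalar equation, the field equations and the effective metric are [2,17]
$$2G_{\mu\nu}=Kg_{\mu\nu}+(K'+g_3\Box\phi)\phi_\mu\phi_\nu+g_3\big(g_{\mu\nu}\phi^\rho\phi^\sigma\phi_{\rho\sigma}-2\phi^\rho\phi_{(\mu}\phi_{\nu)\rho}\big),$$
$$a\Box\phi-b\,\phi^\mu\phi^\nu\phi_{\mu\nu}+g_3\big[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big]=g_3X(K+XK'),$$
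$$h^{\mu\nu}=(a+2g_3\Box\phi)g^{\mu\nu}-b\,\phi^\mu\phi^\nu-2g_3\phi^{\mu\nu}.$$

In spherical symmetry, let $r$ be the areal radius and put $D=(\nabla r)^2=1-2m/r$. Choose future null vectors $e_\pm$ with
$$g(e_+,e_-)=-1,\qquad e_-r=-1,\qquad e_+r=D/2 .$$
Set $q=\phi_+=e_+\phi$, $p=\phi_-=e_-\phi$ and $H_{ij}=\nabla_i\nabla_j\phi$. Then $X=pq$, and the angular eigenvalue of the Hessian is
$$\sigma=\nabla r\cdot\nabla\phi/r=(q-Dp/2)/r .$$

In two dimensions,
$$H^l{}_l\,\phi_i\phi_j-2\phi^l\phi_{(i}H_{j)l}+g_{ij}H(\nabla\phi,\nabla\phi)=-2X(H^l{}_l\,g_{ij}-H_{ij}).$$
With this identity the Einstein equations become
$$\nabla_i\nabla_jr=\frac m{r^2}g_{ij}+\frac r4\tau_{ij},\qquad \mathcal K=\frac{2m}{r^3}-\frac12\big[\tau_{+-}+K+g_3H(\nabla\phi,\nabla\phi)\big].\tag{2.1}$$
Here $\mathcal K$ is the Gauss curvature of $g_{ij}$, and
$$\tau_{\pm\pm}=-k\phi_\pm^2-2g_3XH_{\pm\pm},\quad \tau_{+-}=\zeta-2g_3XH_{+-},\quad k=K'+2g_3\sigma,\quad\zeta=Xk-K .$$
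The scalar equation is of Monge–Ampère type:
$$\mathcal E:=BH_{+-}+\tfrac b2\big(p^2H_{++}+q^2H_{--}\big)+g_3\big(H_{++}H_{--}-H_{+-}^2\big)-S=0,\tag{2.2}$$
$$B=a+bX+4g_3\sigma,\qquad S=a\sigma+g_3\sigma^2-\tfrac12g_3X(K+XK').$$

### 2.2 Effective metric and characteristics

Define
$$\alpha_\pm=\tfrac b2\phi_\pm^2+g_3H_{\pm\pm},\quad\beta=B-2g_3H_{+-},\quad\Delta=B^2-b^2X^2-4g_3S,\quad\Lambda=\tfrac12\big(B+\sqrt\Delta\big).$$
Expanding gives $\beta^2-4\alpha_+\alpha_-=\Delta-4g_3\mathcal E$. On a solution the radial part of $h$ therefore factorises:
$$h^{ij}=-2N\ell_+^{(i}\ell_-^{j)},\qquad \ell_\pm=e_\pm+s_\pm e_\mp,\qquad s_\pm=\frac{\alpha_\pm}N,$$
$$N=\Lambda-g_3H_{+-}=\frac{\sqrt\Delta}{1-s_+s_-}.$$
The radial eigenvalues of $h^\mu{}_\nu$ are $\beta\pm2N\sqrt{s_+s_-}$, with product $\Delta$. The double angular eigenvalue is
$$h_\Omega=a+2g_3\sigma-4g_3H_{+-}.$$

Let $Y_\pm=H(\ell_\pm,e_\pm)$ and $W_\pm=H(\ell_\pm,e_\mp)$. The relations $Ns_\pm=\alpha_\pm$, $Ns_+s_-=\beta-N$ and $\Lambda(B-\Lambda)=\frac14b^2X^2+g_3S$ give
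$$s_\pm=\frac{\frac b2\phi_\pm^2+g_3Y_\pm}\Lambda,\qquad W_\pm=\frac{S-\frac b2\phi_\mp^2Y_\pm}\Lambda,\tag{2.3}$$
$$H_{+-}=\frac{W_+-s_+Y_-}{1-s_+s_-},\qquad H_{\pm\pm}=Y_\pm-s_\pm H_{+-}.\tag{2.4}$$
These steps are reversible, and the case $g_3=0$ follows by continuity. Thus $Y_\pm$ parametrise the solutions of (2.2).

We call $(r,m,p,q,Y_+,Y_-)$ the *state*. It is *radially admissible* if
$$r>0,\qquad\Delta>0,\qquad\Lambda>0,\qquad s_+s_-<1,\qquad\ell_-r<0,$$
and *admissible* if also $h_\Omega>0$. An admissible $h$ is Lorentzian and shares a timelike covector with $g$.

Write $\nabla e_\pm=\pm\omega\,e_\pm$. On a quantity of boost weight $n$, let $\mathcal D_\pm=\ell_\pm-n\,\omega(\ell_\pm)$. The weights are $\pm1$ for $\phi_\pm$, and $\pm2$ for $Y_\pm$ and $s_\pm$. The definitions and the first equation of (2.1) give
$$\begin{gathered}\ell_+r=\tfrac D2-s_+,\qquad\ell_-r=-1+\tfrac D2s_-,\qquad\mathcal D_\pm\phi_\pm=Y_\pm,\qquad\mathcal D_\pm\phi_\mp=W_\pm,\\ dm=-\tfrac{r^2}4\big[\tau(\cdot,e_+)-\tfrac D2\tau(\cdot,e_-)\big],\qquad\omega=-\tfrac m{r^2}g(\cdot,e_-)-\tfrac r4\tau(\cdot,e_-),\end{gathered}\tag{2.5}$$
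where
$$\tau(\ell_\pm,e_\pm)=-k\phi_\pm^2+s_\pm\zeta-2g_3XY_\pm,\qquad\tau(\ell_\pm,e_\mp)=\zeta-s_\pm k\phi_\mp^2-2g_3XW_\pm .$$
Differentiating (2.2), as in Appendix A, gives
$$\begin{aligned}\frac N\Lambda\mathcal D_\mp Y_\pm={}&\frac1N\big(h_\Omega\,e_\pm\sigma-\mathcal E_qH_{\pm+}-\mathcal E_pH_{\pm-}\big)-\mathcal K(\phi_\pm-s_\pm\phi_\mp)\\&+H_{+-}\Big[\mathcal D_\mp\Big(\frac{b\phi_\pm^2}{2\Lambda}\Big)+g_3Y_\pm\,\ell_\mp\frac1\Lambda\Big].\end{aligned}\tag{2.6}$$
The partial derivatives $\mathcal E_p,\mathcal E_q$ are taken at fixed $\sigma$ and $H$. By (2.5), the right-hand side is a function of the state.

Finally, introduce characteristic coordinates with $\partial_u=\mu\ell_-$ and $\partial_v=\nu\ell_+$. Vanishing torsion requires
$$\ell_-\log\nu=-\omega(\ell_-)+\frac{\mathcal D_+s_-+s_-\mathcal D_-s_+}{1-s_+s_-},\qquad\ell_+\log\mu=\omega(\ell_+)+\frac{\mathcal D_-s_++s_+\mathcal D_+s_-}{1-s_+s_-}.\tag{2.7}$$
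We evolve $U=(r,m,p,q)$, $Y_+$ and $\nu$ in $u$, and $Y_-$ and $\mu$ in $v$. This is a *semilinear* Goursat system.

**Lemma 4.** *A radially admissible solution of this system solves all the field equations, provided that the $\ell_+$ equations in (2.5) hold on $u=0$.*

The proof is in Appendix A.

A *past set* contains, with each point $(u,v)$, the rectangle $[0,u]\times[0,v]$. We use three standard consequences of Picard iteration and Gronwall's inequality for semilinear Goursat systems [15]:

- Solutions on past sets are unique.
- A solution continues, with bounds on all derivatives on bounded sets, while its values stay in a compact subset of the domain of the equations.
- Existence on a compact past set persists under small changes of data and parameters, with smooth dependence.

Bounds on the state suffice for continuation. Indeed, $\int\mu\,du$ is controlled by the change in $r$, so (2.7) bounds first $\log\nu$ and then $\log\mu$.

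### 2.3 Initial data

The region $v\le0$ is flat, with $u=r_0-r$ on $v=0$. On the outgoing characteristic $C_0=\{u=0\}$ we prescribe
$$\nu=\delta,\qquad q=\frac{f(v)}{r_0\sqrt\delta},\qquad f\in C_c^\infty(0,1),\qquad\int_0^1f^2\,dv=4 .$$
The remaining quantities on $C_0$ follow from the $\ell_+$ equations. The shell occupies $0\le v\le1$. Beyond it $q=Y_+=0$ and $m$ is constant on $C_0$. The data are *untrapped* if $r>2m$ on $C_0$.

## 3 Analytical results

### 3.1 The thin-shell limit

Inside the shell, rescale
$$\begin{gathered}(p,Y_-)=\delta^{1/2}(\hat p,\hat Y_-),\qquad(q,\sigma,S,W_\pm)=\delta^{-1/2}(\hat q,\hat\sigma,\hat S,\hat W_\pm),\\ Y_+=\delta^{-3/2}\hat Y_+,\qquad s_\pm=\delta^{\mp1}\hat s_\pm,\qquad(e_+,\ell_+)=\delta^{-1}(\hat e_+,\hat\ell_+),\qquad\nu=\delta\hat\nu .\end{gathered}\tag{3.1}$$
Equations (2.2)–(2.7) keep their form, with $\gamma$ in place of $g_3$, except that a factor $\delta$ multiplies:

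- every explicit $D$;
- the connection $\omega$;
- the $g_3^2$ terms in $a$ and $b$, and the last term of $S$;
- the $\mathcal K$ term in (2.6).

The rescaled system and its data are therefore smooth at $\delta=0$.

At $\delta=0$ the mass decouples and $\omega=0$. Dropping hats, there is a function $V$ with $e_+=\partial_V$ and $e_-=-\partial_r$. Then $\mu=-r_u$ and $\nu=V_v$, and (2.3) becomes
$$\begin{aligned}\Lambda r_v&=-g_2q^2V_v-\gamma q_v,&\Lambda p_v&=SV_v-g_2p^2q_v,\\ \Lambda V_u&=-g_2p^2r_u+\gamma p_u,&\Lambda q_u&=-Sr_u-g_2q^2p_u,\end{aligned}\tag{3.2}$$
with
$$\sigma=q/r,\quad B=1+4g_2X+4\gamma\sigma,\quad S=\sigma(1+2g_2X+\gamma\sigma),\quad\Delta=B^2-4g_2^2X^2-4\gamma S .$$
Conversely, a solution of (3.2) with $\mu,\nu>0$ and $s_+s_-<1$ solves the limit of (2.2), and hence the whole limit system.

The mass is recovered from
$$\ell_+m=\tfrac{r^2}4\big(kq^2-s_+\zeta+2\gamma XY_+\big).\tag{3.3}$$
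The last equation of (3.2) preserves the sign of $q$ along ingoing characteristics. On one with $q=0$, equation (2.5) shows that $m$ is constant.

We say that a solution *reaches radius $\rho$* if it is admissible on a compact past set in which every characteristic $v=\text{const}$, $0\le v\le1$, has a point with $r\le\rho$. Then $r\le\rho$ on the future boundary of that set. We define $r_*$ as the infimum of the radii reached by the limit solution.

### 3.2 The exterior

By (3.1), the radiation left behind by the shell has size $\sqrt\delta$. The following stability result controls it for all time. Here we use unscaled variables, in units where the total mass is $1$.

**Proposition 5.** *Fix $r_1\in[\frac32,2)$, and let $g_2$, $g_3$ and $r_c>2$ range over compact sets. Suppose that $q=0$ and $m=1$ on the outgoing characteristic from a sphere of radius $r_c$. Suppose that $|p|,|Y_-|\le\epsilon$ on the ingoing characteristic from that sphere down to $r=r_1$. For small $\epsilon$, there is an admissible solution for all $v$ in the region $r\ge r_1$, and*
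$$r|p|+r^{3/2}|q|+r|Y_-|+r^2|Y_+|\le C\epsilon,\qquad|m-1|\le C\epsilon^2 .$$
*Future null infinity is complete.*

*Proof.* Put $P=rp$, $Q=rq$ and $\theta=\epsilon^{3/4}$. On a characteristic rectangle with $r\ge r_1$, assume
$$|m-1|,\ |P|,\ r^{1/2}|Q|,\ r|Y_-|,\ r^2|Y_+|\le\theta .\tag{3.4}$$
These states are admissible, and Appendix B shows that
$$\ell_+P=-\frac m{r^2}P+\frac Qr+O(\theta)\frac{|P|+|Q|}{r^3},\qquad\ell_-Q=-\frac{DP}{2r}+O(\theta^2r^{-3/2}),\tag{3.5}$$
$$\ell_+m=\frac{Q^2}4+O(\theta)\Big(Q^2+\frac{P^2}{r^2}\Big),\qquad\ell_-m=-\frac{DP^2}8+O(\theta P^2+\theta^3r^{-3/2}),\tag{3.6}$$
$$\begin{aligned}\ell_+(rY_-)&=-\frac{2m}{r^2}\,rY_-+2\sigma-\frac{mp}{r^2}+O(\theta^2r^{-2}),\\ \ell_-(rY_+)&=-D\sigma-\frac{mq}{r^2}+O(\theta^2r^{-2}).\end{aligned}\tag{3.7}$$
Note that $\theta^2\le\epsilon$, $\theta^3\le\epsilon^2$ and $\ell_-r=-1+O(\theta)$.

Fix a point $z$. Parametrise the outgoing characteristic ending at $z$ by $t$, with $\ell_+t=1$, and let $J=\int Q^2dt$ along it. From (3.5), $\ell_+P^2\le-P^2/r^2+3Q^2$. Hence
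$$P(z)^2+\int\frac{P^2}{r^2}dt\le C\epsilon^2+3J.\tag{3.8}$$
On the initial ingoing segment, (3.6) gives $m\ge1-C\epsilon^2$. Integrating the first equation of (3.6), and absorbing its error by (3.8), we obtain
$$m(z)\ge1+J/5-C\epsilon^2 .$$

Next integrate the second equation of (3.6) inwards to $z$. Let $P_{\max}$ be the maximum of $|P|$ on the rectangle. For $r\ge3$ the term $\theta P^2$ is absorbed by the main term, and for $r\le3$ it contributes $O(\theta^3)$. The part with $D<0$ has $r$-length at most $\frac12+O(\theta)$, and there $|D|\le\frac13+O(\theta)$. Therefore
$$m(z)\le1-\frac1{30}\int_{r\ge3}P^2|dr|+\frac{P_{\max}^2}{40}+C\epsilon^2 .$$

The two mass inequalities give $J\le P_{\max}^2/8+C\epsilon^2$. Then (3.8) gives $P_{\max}^2\le\frac38P_{\max}^2+C\epsilon^2$. Consequently
$$|P|\le C\epsilon,\qquad|m-1|\le C\epsilon^2,\qquad\int P^2|dr|\le C\epsilon^2,\tag{3.9}$$
where the integral is along any ingoing characteristic.

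Both $Q$ and $Y_+$ vanish on the initial outgoing characteristic. Cauchy–Schwarz in (3.5) therefore gives $|Q|\le C\epsilon r^{-1/2}$. The sources in (3.7) are now $O(\epsilon r^{-2})$. The damping term gives $r|Y_-|\le C\epsilon$, and integration inwards gives $r|Y_+|\le C\epsilon/r$. This strictly improves (3.4).

Both $\ell_\pm r$ are negative near $r=r_1$, so $\{r\ge r_1\}$ is a past set. The continuation criterion extends the solution over all of it.

Normalise $\nu=1$ on the initial outgoing characteristic. Equation (2.7) gives $\ell_-\log\nu=O(P^2/r+\epsilon/r^2)$, so $\nu=1+O(\epsilon)$ by (3.9). Thus $v\to\infty$ corresponds to $t\to\infty$. Outgoing light and sound rays escape from $r>2+C\epsilon$, and fall inwards in $r<2-C\epsilon$.

Finally, $\omega(e_-)=O(\epsilon^2/r)$. An ingoing light ray leaving the initial cone at a large radius $r'$, with tangent $e_-$, therefore has affine length at least $r'/3$ before it reaches $r'/2$. These lengths are unbounded, which is completeness of null infinity in the sense of [18]. ∎

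### 3.3 The threshold

*Proof of Theorem 1(a).* The limit solution reaches some $\rho<2M$ on a compact past set $\mathcal P$. Choose $r_1$ with $\max(\rho,3M/2)<r_1<2M$. By smooth dependence, for small $\delta$ the full solution is admissible on $\mathcal P$, and $r<r_1$ on the future boundary of $\mathcal P$.

On $v=1$, (3.1) gives $|p|+|Y_-|=O(\sqrt\delta)$. Proposition 5 continues the solution to all $v\ge1$. The spheres near $r=r_1$ in that region are trapped.

It remains to show that the future boundary cannot be seen from infinity. Along sound-causal curves $u$ and $v$ do not decrease. Such a curve can escape only from $u<u_1$, where $r(u_1,1)=r_1$, and the rectangle $[0,u_1]\times[0,1]$ lies in $\mathcal P$.

For light, consider
$$\tilde r=r+C\delta\max(1-v,0).$$
On $\mathcal P$ we have $\hat e_+r=O(\delta)$ and $e_-r=-1$. Also $\hat e_+v$ has a positive lower bound and $e_-v$ is bounded. For a large fixed $C$ and small $\delta$, the function $\tilde r$ thus decreases along all future causal curves in the shell. It also decreases in the trapped part of $v\ge1$. No light signal from near the future boundary can therefore reach infinity. ∎

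The smallness required of $\delta$ is locally uniform in $(g_2,\gamma)$. In particular, couplings $g_3=o(\sqrt\delta)$ are covered.

*Proof of Theorem 1(b).* Suppose that solutions with $\delta_n\to0$ reach $\rho$ with values in $\mathcal C$. Their coefficients $\log\mu$ and $\log\hat\nu$, and all derivatives of the rescaled unknowns, are uniformly bounded. Pass to a subsequence whose past sets converge in the Hausdorff sense.

Arzelà–Ascoli gives a solution of the limit system with values in $\mathcal C$, which extends to the closed limiting past set. The uniform derivative bounds show that it reaches $\rho$. This contradicts $\rho<r_*$. ∎

### 3.4 Weak coupling

It is useful to allow any label $w\in[0,1]$ in place of $v$. Write the data for (3.2) as $V=\bar V(w)$ and $r_0q=\bar Q(w)$, so that $F=\int\bar Q\,d\bar V$. For $0<\rho\le r_0$, set
$$x=\rho/r,\qquad\Phi=r^2p,\qquad Q=rq,\qquad\lambda_\rho=|g_2|\rho^{-3}+|\gamma|\rho^{-2}.$$
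Label outgoing characteristics by the value $\xi$ of $x$ at the front $w=0$, and put $x_0=\rho/r_0$.

**Lemma 6.** *Let $(\bar V,\bar Q)$ range over a bounded set in $C^\infty$. For small $\lambda_\rho$, system (3.2) has a solution on $x_0\le\xi\le1$, $0\le w\le1$, with*
$$(x,V,\Phi,Q)=(\xi,\bar V,F,\bar Q)+O(\lambda_\rho)\quad\text{in }C^2 .$$
*The constants do not depend on $r_0$ or on a lower bound for $\bar V'$.*

*Proof.* System (3.2) is invariant under
$$(r,p,q,g_2,\gamma)\mapsto(r/\rho,\ \rho^2p,\ \rho q,\ g_2/\rho^3,\ \gamma/\rho^2),$$
so we may take $\rho=1$. With $q=xQ$ and $p=x^2\Phi$, it reads
$$\begin{aligned}\Lambda x_w&=x^2(g_2q^2V_w+\gamma q_w),\\ \Lambda\Phi_w&=(1+2g_2X+\gamma\sigma)QV_w-g_2x^2\Phi^2q_w-2x\Phi(g_2q^2V_w+\gamma q_w),\\ \Lambda V_\xi&=g_2x^2\Phi^2x_\xi+\gamma p_\xi,\\ \Lambda Q_\xi&=x^{-1}(1+2g_2X+\gamma\sigma-\Lambda)Qx_\xi-g_2xQ^2p_\xi .\end{aligned}$$
Since $X=x^3\Phi Q$ and $\sigma=x^2Q$, all coefficients are smooth at $x=0$. The data are also smooth at $x_0=0$, because the first equation is a regular equation for $x/x_0$ on $C_0$.

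At zero coupling these equations say that $dx$ and $d\Phi-Q\,dV$ vanish on $\partial_w$, while $dV$ and $dQ$ vanish on $\partial_\xi$. The four forms are independent, and remain so at small coupling.

Differentiate the first two equations in $\xi$ and the last two in $w$. One can then solve for all four mixed derivatives, obtaining an equivalent semilinear Goursat system. At zero coupling its solution is $(\xi,\bar V,F,\bar Q)$. Smooth dependence, uniformly for $x_0\in[0,1]$, proves the lemma. ∎

*Proof of Theorem 2.* Take $w=v$, $\bar V=v$ and $\bar Q=f$. Lemma 6 gives $\mu>0$, $\nu=1+O(\lambda_\rho)$ and $s_+s_-=O(\lambda_\rho^2)$. The solution is therefore admissible, has $\Theta=O(\lambda_\rho)$, and reaches the radius $\rho(1+O(\lambda_\rho))$. Equation (3.3) gives $m=\frac14\int_0^vf^2+O(\lambda_\rho)$.

The choice $\rho=r_0$ proves the claims about the data. The choice $\rho=C_1R$, with $C_1$ large, gives $r_*\le2C_1R$. For small $\lambda$ we may take $\rho=1$. Since $\Theta=O(\sqrt\delta)$ in the exterior, this proves (a).

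For (b), take $\rho=\max(3,C_1R)$. Then $\lambda_\rho$ is small and $\lambda_\rho\ge c\min(\lambda,1)$. On $\xi=1$, where $r>2M$,
$$\Delta-1=\frac{8g_2Ff}{\rho^3}+\frac{4\gamma f}{\rho^2}+O(\lambda_\rho^2),\qquad h_\Omega-1=\frac{2g_2Ff}{\rho^3}-\frac{2\gamma f}{\rho^2}+O(\lambda_\rho^2).$$
The two leading combinations are independent, and $Ff=\frac12(F^2)'$ does not vanish identically. Hence $\Theta\ge c\lambda_\rho$ somewhere. This persists for small $\delta$. ∎

### 3.5 $G_2$ theories

*Proof of Theorem 3(i).* By the symmetry $\phi\to-\phi$, take $f\ge0$ on $[0,v_1]$. Then $q\ge0$ throughout this part of the limit solution. Admissibility gives $h_\Omega=K'>0$, so the equation
$$\Lambda\,\ell_+p=K'q/r-g_2p^2Y_+$$
implies $p\ge0$. Thus $g_2X\le0$. Since $\Delta=(1+2g_2X)(1+6g_2X)>0$, both $K'$ and $\Lambda$ lie in $(0,1]$.

Now $\ell_+r=|g_2|q^2/\Lambda$, and (3.3) gives
$$\ell_+m=\frac{r^2q^2}4\Big(K'-\frac{g_2^2X^2}\Lambda\Big)\le\frac{\ell_+(r^3)}{12|g_2|}.$$
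Integrate from $v=0$, where $m=0$, to $v=v_1$, where $m=m_1$. It follows that $r^3\ge12|g_2|m_1$ everywhere on $v=v_1$. ∎

For (iii) and (iv) we use steep profiles. Let $\bar V$ map $[0,1]$ onto itself, with
$$\bar\nu=\bar V'\propto(w-w_1)^2+\kappa .$$
Choose $\bar Q\in C_c^\infty(0,1)$ with a simple zero at $w_1$, and with $F(w_1)>0$ at $\kappa=0$. Either sign of $\bar Q'(w_1)$ can be arranged. Set $f=\bar Q\circ\bar V^{-1}$ and $v_1=\bar V(w_1)$, normalising $\bar Q$ by a factor that converges as $\kappa\to0$.

Lemma 6 applies uniformly, while $|f'(v_1)|\sim1/\kappa$. For the radii in Theorem 3 this gives $\lambda_\rho=O(\sqrt\kappa)$. We scale $\rho$ to $1$, so that $x_0\le\frac12$.

Fix an interval $I$ about $w_1$ on which $F>0$ and $F\bar Q'$ varies by less than ten per cent. Outside $I$, the function $\nu$ has a positive lower bound and $s_+s_-=O(\kappa)$. Below, $o(1)$ refers to $\kappa\to0$. We fix $\kappa$ before taking $\delta$ small.

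*Proof of Theorem 3(iii).* For $g_3=0$, the quantities $\Delta,\Lambda,s_\pm,h_\Omega$ depend only on $U$. By Lemma 6, the solution is admissible as long as $\nu>0$.

On $w=w_1$ we have $q=0$ and $\Lambda=1$, and (3.2) gives
$$r_w=0,\qquad p_w=-g_2p^2q_w,\qquad\Lambda_w=4g_2pq_w .$$
Differentiating the equation for $V_\xi$ in $w$ yields $\nu_\xi=6g_2^2p^3q_wr_\xi$. Lemma 6 and the definition of $\rho$ then give
$$\nu/\bar\nu=1-2(x^6-x_0^6)+o(1).$$
This becomes negative while $x<1$. Moreover $q_w\ne0$ throughout $I$.

To pass to $\delta>0$, replace $Y_\pm$ by $\nu Y_+$ and $\mu Y_-$. When $g_3=0$, the coordinate derivatives of $U$ are linear in these variables and in $\mu,\nu$, with coefficients smooth in $U$. The torsion equations determine $\partial_u\nu$ and $\partial_v\mu$. Equality of the mixed derivatives of $p$ and $q$ then determines $\partial_u(\nu Y_+)$ and $\partial_v(\mu Y_-)$. Both linear systems have determinant $\pm(1-s_+s_-)$, so the resulting Goursat system is regular at $\nu=0$.

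By smooth dependence, for small $\delta$ the function $\nu$ has a first zero at some $r>\rho$, and $\nu Y_+\ne0$ there. Hence $Y_+=H(\ell_+,e_+)$ diverges, while $\nabla\phi$ and $s_+$ remain bounded. ∎

### 3.6 $G_3$ theories

For $g_2=0$, the coefficients of the limit problem depend only on $y=\gamma q/r$:
$$\Delta=(1+2y)^2+8y^2,\qquad\Lambda=\tfrac12\big(1+4y+\sqrt\Delta\big),\qquad\Lambda_-:=\gamma S/\Lambda=\Lambda-\sqrt\Delta .$$

*Proof of Theorem 3(ii).* Equations (3.2) give
$$\ell_+y=\frac{s_+}r\big(y+\Lambda(y)\big),\qquad\ell_-(r^2y)=\frac r2\big(1+2y-\sqrt\Delta\big)\le0 .$$
Now $y+\Lambda(y)$ vanishes at $y=-\frac13$, and $y=0$ at the front. Uniqueness for the first equation gives $y>-\frac13$ everywhere.

On $C_0$, the pair $(r,\gamma q)$ follows the integral curve of $dr/d(\gamma q)=-1/\Lambda$ through $(r_0,0)$. Where $\gamma f<0$ we therefore have $r\ge r_0$, and so $r^2y\le\gamma f$ initially. The second equation preserves this inequality. Hence $r^2>-3\gamma f(v)$ along the whole ingoing characteristic. ∎

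*Proof of Theorem 3(iv).* From $\gamma p_\xi=\Lambda V_\xi$ and $\gamma p_w=\Lambda_-V_w$ we obtain
$$\sqrt\Delta\,\nu_\xi=(\Lambda_-)_\xi\,\nu-\Lambda_wV_\xi .\tag{3.10}$$
Lemma 6 gives
$$\Lambda_w=3\gamma x^2\big(\bar Q'+o(1)\big),\qquad V_\xi=2\gamma x\big(F+o(1)\big).$$
On $I$ the source in (3.10) is positive, so $\nu$ stays positive. There also
$$s_+s_-=\frac{2\gamma^2x^4\big(F\bar Q'+o(1)\big)}{\nu}<0 .$$
The solution is thus radially admissible on the whole rectangle.

Using $\gamma H_{+-}=\Lambda-N$, we find
$$h_\Omega=\frac{1+3s_+s_-}{1-s_+s_-}+O(y).$$
On $C_0$ we have $s_+s_-\ge-0.28-o(1)$, so the data are admissible. On $w=w_1$ we have $y=0$, and (3.10) integrates to give
$$\frac\nu{\bar\nu}=1+3(x^4-x_0^4)+o(1),\qquad s_+s_-=-\frac{4x^4}{1+3(x^4-x_0^4)}+o(1).$$
At $x^4=\frac12$ this gives $s_+s_-\le-\frac45+o(1)$, so $h_\Omega<0$. The Goursat system needs only radial admissibility, so the conclusion persists for small $\delta$. ∎

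## 4 Final remarks

For thin shells, global regularity is decided by comparing $2M$ with a radius computed without gravity. Under the hypotheses of Theorem 2, and for profiles that make the bounds in Theorem 3(i) or (ii) non-zero, the upper and lower bounds match. They give $r_*\asymp(|g_2|M)^{1/3}$ and $r_*\asymp(g_3^2M/\delta)^{1/4}$ respectively.

Two consequences concern the diagnostics used in [1]. First, $\det(h^\mu{}_\nu)=\Delta h_\Omega^2$ touches zero without changing sign in Theorem 3(iv), so $h_\Omega$ should be monitored separately. Second, a spherical slice with unit normal $n$ has
$$-h^{\mu\nu}n_\mu n_\nu=2N(n^-+s_+n^+)(n^++s_-n^-).$$
For $g_2<0$ and $g_3=0$, the slope $s_+$ is negative and of order $1/\delta$. Slices of bounded boost relative to $e_\pm$ then fail to be spacelike for $h$, even when Theorem 2(a) gives a global, weakly coupled solution. For these shells the Keldysh-type obstruction is an effect of the slicing, as suggested in [1,5].

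The results have definite limits. They concern spherical, compactly supported characteristic data, and the required smallness of $\delta/M$ is not explicit. We do not treat dispersing solutions or the borderline case $r_*=2M$. For general profiles, Theorem 1(b) does not identify the mechanism of degeneration, which may include the front of the shell approaching $r=0$. For $g_2>0$ we have constructed shocks, but not the Tricomi transition observed in [1]. Finally, (1.1) measures the two interactions in the action, and operators omitted from it may impose stronger conditions on $\delta$.

## A The characteristic system

**Derivation of (2.6).** Since $\partial\mathcal E/\partial\sigma=-h_\Omega$, differentiating (2.2) gives
$$N\ell_-^i\ell_+^j\nabla_lH_{ij}=h_\Omega\nabla_l\sigma-\mathcal E_qH_{l+}-\mathcal E_pH_{l-}.$$
The Ricci identity reads $\nabla_lH_{ij}-\nabla_iH_{lj}=\mathcal K(g_{jl}\phi_i-g_{ij}\phi_l)$. Contracting it, we find
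$$(\nabla_{\ell_-}H)(\ell_+,e_+)=\ell_-^i\ell_+^j\nabla_+H_{ij}-\mathcal K(q-s_+p).$$
Also $\nabla_{\ell_-}\ell_+=\omega(\ell_-)\ell_++(\mathcal D_-s_+)e_-$, so the left-hand side equals $\mathcal D_-Y_+-H_{+-}\mathcal D_-s_+$. Substituting (2.3) gives the upper equation in (2.6). The lower one follows by exchanging $+$ and $-$.

**Proof of Lemma 4.** Equations (2.5) have the form $\ell_\pm U=A_\pm(U,Y_\pm)$. The system expresses $\ell_\mp A_\pm$, $[\ell_+,\ell_-]$ and $d\omega$ as functions of the state. We claim two algebraic identities between these functions:

1. $\ell_+A_--\ell_-A_+$ equals the derivative of $U$ along $[\ell_+,\ell_-]$ prescribed by (2.5).
2. The Gauss curvature determined by $d\omega$ is the one in (2.1).

Fix a radially admissible state. Choose smooth $g_{ij},r,\phi$ near a point $o$ that realise this state, with the Hessians and curvature given by (2.1) and (2.4) at $o$. All field equations then hold at $o$. The totally symmetric third derivatives of $\phi$ and $r$ are still free. Since $h^{ij}$ is non-degenerate, those of $\phi$ can be chosen to make $d\mathcal E=0$ at $o$.

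Let $\Xi_{ij}$ be the error in the first equation of (2.1). The radial Einstein equations have error $\frac2r(g_{ij}\Xi^l{}_l-\Xi_{ij})$. By the Bianchi identity, its divergence vanishes at $o$. In two dimensions this says that $\nabla_l\Xi_{ij}$ is totally symmetric there. We can therefore remove it by choosing the third derivatives of $r$, which do not affect $d\mathcal E$.

For these fields, (2.5) holds to first order at $o$, while (2.6) and the commutator formula hold at $o$. Both identities are true for actual smooth fields, so they hold for the chosen state.

Now take a solution of the Goursat system, and let $Z=\partial_vU-\nu A_+$. The first identity gives $\partial_uZ=\mu(\partial_UA_-)Z$, so $Z=0$.

Define $g$ by declaring $e_\pm=(\ell_\pm-s_\pm\ell_\mp)/(1-s_+s_-)$ to be its null frame. By (2.7), $\omega$ is its Levi-Civita connection. The covector $\phi_i$ has the symmetric derivative $H_{ij}$, so it is a gradient and (2.2) holds. Equations (2.5) give the first equation of (2.1), and the second identity gives the other. ∎

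## B Estimates in the exterior

Assume (3.4). The definitions and (2.3)–(2.4) give
$$X=O(\theta^2r^{-5/2}),\quad\sigma=O\big((|P|+|Q|)r^{-2}\big),\quad\zeta=O(\theta|X|r^{-2}),$$
$$s_+=O(\theta r^{-2}),\quad s_-=O(\theta r^{-1}),\quad a,k,B,\Delta,\Lambda,N,h_\Omega=1+O(\theta r^{-2}),$$
$$W_+=\sigma+O\big(\theta(|P|+|Q|)r^{-4}\big),\qquad W_-=\sigma+O(\theta^2r^{-4}),$$
$$H_{+-}=\sigma+O(\theta^2r^{-3}),\qquad H_{\pm\pm}=Y_\pm+O(\theta^2r^{-3}).$$
It follows that
$$\begin{aligned}r^2\tau(\ell_+,e_+)&=-Q^2+O(\theta)(Q^2+|PQ|r^{-2}),&r^2\tau(\ell_+,e_-)&=O(\theta)(P^2+|PQ|)r^{-2},\\ r^2\tau(\ell_-,e_-)&=-P^2+O(\theta P^2+\theta^3r^{-3/2}),&r^2\tau(\ell_-,e_+)&=O(\theta^3r^{-2}),\end{aligned}$$
and hence
$$\omega(\ell_+)=m/r^2+O(\theta^3r^{-3}),\qquad\omega(\ell_-)=O(P^2/r+\theta r^{-2}).$$
Inserting these expressions in (2.5) gives (3.5) and (3.6).

For (3.7), differentiate $r\sigma=\nabla r\cdot\nabla\phi$ and use (2.1):
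$$e_+\sigma=\frac{Y_+-D\sigma}r+\frac{mq}{r^3}+O(\theta^2r^{-3}),\qquad e_-\sigma=\frac{2\sigma-DY_-/2}r+\frac{mp}{r^3}+O(\theta^2r^{-3}).$$
Every term of $\mathcal E_p$ and $\mathcal E_q$ contains $p$ or $q$ multiplied by $H$, $\sigma$ or $X$, so both are $O(\theta^2r^{-2})$. The square bracket in (2.6) is $O(\theta/r)$, and $\mathcal K=2m/r^3+O(\theta^2r^{-2})$. Therefore
$$\mathcal D_\mp Y_\pm=e_\pm\sigma-2m\phi_\pm/r^3+O(\theta^2r^{-3}).$$
This gives (3.7). It also gives $\mathcal D_\mp s_\pm=O(\theta r^{-2})$, which was used to estimate $\nu$ once the bootstrap had closed, with $C\epsilon$ in place of $\theta$.
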